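\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wt}{\widetilde}

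\begin{document}

\title[Indefinite perturbations and a Horn type theorem]{Symplectic eigenvalues under indefinite perturbations and a Horn type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A42, 15A18, 15B48, 53D20, 14M15}
\keywords{Symplectic eigenvalue, Williamson's theorem, Lidskii's theorem, Horn's problem, moment map, Schubert calculus}

\begin{abstract}
Let $B$ be any $2n\times2n$ real symmetric matrix. We characterise the symplectic eigenvalues that two positive definite matrices $A$ and $A+B$ can have. They are exactly the ordinary eigenvalues of two $n\times n$ Hermitian matrices whose difference is the Hermitianisation of a matrix symplectically congruent to $B$. When the Hamiltonian matrix $JB$ is diagonalisable, as it is for generic $B$, we derive a complete and explicit list of linear inequalities. The symplectic Lidskii theorem of Jain and Mishra and Paradan's solution of the symplectic Horn problem follow on taking $B$ positive definite.
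\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb S(2n)$ for the space of $2n\times 2n$ real symmetric matrices and $\mathbb P(2n)$ for the positive definite ones. The symplectic group $Sp(2n)$ consists of the real matrices $M$ with $M^TJM=J$, where
$$J=\begin{bmatrix}O&I_n\\-I_n&O\end{bmatrix}.$$
By a theorem of Williamson \cite{will}, each $A\in\mathbb P(2n)$ can be brought to the form
\begin{equation}\label{will}
M^TAM=D\oplus D,\qquad D=\diag(d_1(A),\dots,d_n(A)),
\end{equation}
with $M\in Sp(2n)$ and $0<d_1(A)\le\dots\le d_n(A)$. These numbers are the \emph{symplectic eigenvalues} of $A$, and $d(A)$ is the vector they form. The eigenvalues of a Hermitian matrix $X$, also in increasing order, form the vector $\lambda(X)$.

The classical inequalities of Weyl, Ky Fan and Lidskii relate $\lambda(X)$, $\lambda(Y)$ and $\lambda(X+Y)$. Horn's problem of finding all such relations was solved by Klyachko \cite{kly} and Knutson and Tao \cite{kt}. The symplectic theory has taken a similar course. For $A,B\in\mathbb P(2n)$, Hiroshima \cite{h} proved inequalities of Ky Fan type, and Jain and Mishra \cite{jm} proved the Lidskii type theorem
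\begin{equation}\label{lid}
\sum_{j=1}^k\big(d_{i_j}(A+B)-d_{i_j}(A)\big)\ge\sum_{j=1}^kd_j(B),\qquad 1\le i_1<\dots<i_k\le n.
\end{equation}
Weyl type inequalities and a Wielandt principle are given in \cite{bj} and \cite{jain}. Weinstein \cite{wein} had shown that the possible vectors $d(A+B)$, for given $d(A)$ and $d(B)$, form a convex set. Paradan \cite{par} determined this set. It is described by Horn's inequalities, with the trace identity relaxed to an inequality.

All these results require $B$ to be positive. However, the left hand side of \eqref{lid} makes sense as soon as $A$ and $A+B$ are positive definite, and the difference of two such matrices can be any symmetric matrix. For indefinite perturbations, Mishra \cite{m26} recently obtained a Lidskii theorem for directional derivatives. Our aim is to determine the set
$$\Sigma(B)=\big\{\big(d(A),d(A+B)\big):\ A,\,A+B\in\mathbb P(2n)\big\}$$
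for $B\in\mathbb S(2n)$. The answer is not obtained by inserting negative numbers in the known inequalities.

\begin{example}\label{ex}
Let $n=2$ and $B=\diag(b_1,b_2,b_1,b_2)$ with $-b_2<b_1<0$. We shall see that two positive increasing vectors $a,c$ form a pair in $\Sigma(B)$ exactly when
$$c_2-a_1\ge b_2,\qquad (a_2-a_1)+(c_2-c_1)\ge b_2-b_1 .$$
So every inequality \eqref{lid} fails with $b_j$ in place of $d_j(B)$, and a condition on the spectral gaps appears. If instead $\imath JB$ has the eigenvalues $\pm p\pm\imath q$ with $p,q>0$, then $B$ has no diagonal form \eqref{will}. In that case the only condition is
$$(a_2-a_1)+(c_2-c_1)\ge 2p.$$
\end{example}

For $B=[B_{ij}]\in\mathbb S(2n)$, partitioned into four $n\times n$ blocks, put
$$\cH(B)=\tfrac12(B_{11}+B_{22})+\tfrac{\imath}{2}(B_{21}-B_{12}),\qquad
\cH_B=\{\cH(M^TBM):M\in Sp(2n)\}.$$
Up to complex conjugation, $\cH(B)$ is the \emph{Hermitianisation} of \cite{m26}, which governs the first order change of symplectic eigenvalues. Our first main result, Theorem \ref{main1}, says that it also governs finite changes, with no error term. For \emph{every} $B\in\mathbb S(2n)$,
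\begin{equation}\label{intro1}
\Sigma(B)=\big\{\big(\lambda(X),\lambda(X+H)\big):\ H\in\cH_B,\ X>0,\ X+H>0\big\}.
\end{equation}
The proof is elementary. The inequalities \eqref{lid} and Paradan's theorem then reduce in a few lines to results on Hermitian matrices (Corollary \ref{pos}).

Our second main result, Theorem \ref{main2}, makes \eqref{intro1} explicit whenever $JB$ is diagonalisable over $\C$. This covers an open dense subset of $\mathbb S(2n)$. It also covers all matrices having a form \eqref{will} with entries of arbitrary sign, a class studied in \cite{m24}. We show that $\Sigma(B)$ is described by the inequalities
$$\langle\alpha,a\rangle+\langle\beta,b\rangle\le\langle\gamma,c\rangle,\qquad
\alpha,\beta,\gamma\in\{0,1,-1\}^n,\quad N_B(\alpha,\beta,\gamma)=1 .$$
Here $\pm b_j$ are the real parts of the eigenvalues of $\imath JB$. The integers $N_B$ take the place of the Littlewood--Richardson coefficients and are given by a finite formula. For nondiagonalisable $JB$ we prove \eqref{intro1} but give no list of inequalities; see Remark \ref{last}.

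Several earlier ideas enter. The identity \eqref{intro1} was suggested by Repka's theorem \cite{repka} that the tensor product of a holomorphic and an antiholomorphic discrete series representation is induced from the maximal compact subgroup. The set $\cH_B$ is the projection of a coadjoint orbit. Duflo, Heckman and Vergne \cite{dhv} computed the projected Liouville measure of a regular elliptic orbit as an alternating sum. Deltour \cite{del1,del2} found a model and inequalities for holomorphic orbits, which here correspond to definite $B$. The stability argument of Section 5 follows the method of Klyachko \cite{kly} and Belkale \cite{bel}; see also \cite{bs,res}.

Section 2 fixes notation and proves a perturbation estimate. In Section 3 we construct a flow that translates $d(A)$ and $d(A+B)$ simultaneously, and deduce \eqref{intro1}. The set $\cH_B$ is determined in Section 4. Section 5 contains the inequalities and some consequences.

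\section{Preliminaries}

For $P\in\mathbb S(2n)$ let $P_\pm=\frac12(P\pm J^TPJ)$. The unitary matrix
$\Gamma=\frac1{\sqrt2}\left[\begin{smallmatrix}I&I\\-\imath I&\imath I\end{smallmatrix}\right]$ satisfies
\begin{equation}\label{gamma}
\Gamma^*(\imath J)\Gamma=\eta:=I\oplus(-I),\qquad
\Gamma^*P\Gamma=\begin{bmatrix}H&S\\ \overline S&\overline H\end{bmatrix},
\end{equation}
where $H=\cH(P)$ and $S$ is complex symmetric. The diagonal blocks come from $P_+$ and the others from $P_-$. In particular $\|S\|=\|P_-\|$ for the operator norm. A matrix $M$ is orthogonal and symplectic exactly when $\Gamma^*M\Gamma=u\oplus\overline u$ with $u$ unitary. Hence $\cH_B$ is invariant under unitary conjugation. Both $\cH_B$ and $\Sigma(B)$ are unchanged when $B$ is replaced by $M^TBM$ with $M\in Sp(2n)$.

The upper bound in the next lemma, and its proof by inertia, are in \cite{m26}.

\begin{lem}\label{pert}
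Let $P\in\mathbb P(2n)$ and $H=\cH(P)$. Then
$$\lambda_j(H)-\frac{\|P_-\|^2}{\lambda_1(H)}\le d_j(P)\le\lambda_j(H),\qquad 1\le j\le n.$$
\end{lem}

\begin{proof}
Let $t>0$. By \eqref{will}, $P-t\imath J$ is congruent to a matrix with eigenvalues $d_j(P)\pm t$. So it has $\#\{j:d_j(P)<t\}$ negative eigenvalues. By \eqref{gamma}, so does the Schur complement $H-t-S(\overline H+t)^{-1}S^*$. This lies between $H-t-\|S\|^2/\lambda_1(H)$ and $H-t$. Thus $\lambda_j(H)<t$ implies $d_j(P)<t$, which in turn implies $\lambda_j(H)-\|S\|^2/\lambda_1(H)<t$.
\end{proof}

For $A\in\mathbb P(2n)$ the matrix $-(JA)^2$ has positive eigenvalues, and we define
$$\Theta(A)=A\big(-(JA)^2\big)^{-1/2}.$$
The map $\Theta$ is real analytic, and $\Theta(sA)=\Theta(A)$ for $s>0$. If $M$ is as in \eqref{will}, then $M^{-1}JAM=J(D\oplus D)$, and so $M^T\Theta(A)M=I$. Therefore $\Theta(A)=(MM^T)^{-1}$ is positive definite and symplectic, and
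\begin{equation}\label{theta}
A/d_n(A)\le\Theta(A)\le A/d_1(A).
\end{equation}
Since $-(J(I+P))^2=I+2P_++O(\|P\|^2)$, we also have
\begin{equation}\label{exp}
\Theta(I+P)=I+P_-+O(\|P\|^2).
\end{equation}

\section{A flow that translates symplectic eigenvalues}

Fix $B\in\mathbb S(2n)$. On the open set $\mathcal U=\{A:A,\,A+B\in\mathbb P(2n)\}$ consider the differential equation
\begin{equation}\label{ode}
A'=E(A),\qquad E(A)=2\big(\Theta(A)^{-1}+\Theta(A+B)^{-1}\big)^{-1}.
\end{equation}
For $a\in\R^n$ and $s\in\R$ we write $a+s$ for $(a_1+s,\dots,a_n+s)$.

\begin{prop}\label{flow}
For every solution $A(s)$ of \eqref{ode} there are constant vectors $a,c$ such that
$$d(A(s))=a+s,\qquad d(A(s)+B)=c+s.$$
The solution extends to all $s>-\min(a_1,c_1)$.
\end{prop}

\begin{proof}
Let $A=A(s)$, and let $M,D$ be as in \eqref{will}. The matrix $V=M^T\Theta(A+B)M$ is positive definite and symplectic, so $J^TVJ=V^{-1}$. As $M^TE(A)M=2(I+V^{-1})^{-1}$, we get
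$$(M^TE(A)M)_+=(I+V^{-1})^{-1}+(I+V)^{-1}=I.$$
Hence $P=M^TA(s+h)M$ has $\cH(P)=D+hI+O(h^2)$ and $P_-=O(h)$. Lemma \ref{pert} gives $d(A(s+h))=d(A(s))+h+O(h^2)$. Thus each $d_j(A(s))$ has derivative $1$. The same argument applies to $A(s)+B$.

By \eqref{theta}, $0<E(A)\le2\Theta(A)\le2A/(a_1+s)$. So for every $x\ne0$,
$$0\le\frac{d}{ds}\log\langle x,A(s)x\rangle\le\frac2{a_1+s}.$$
The same holds for $A(s)+B$, with $c_1$ in place of $a_1$. Consequently the solution stays in a compact subset of $\mathcal U$ while $s$ stays in a compact subset of $(-\min(a_1,c_1),\infty)$. This proves the last assertion.
\end{proof}

We obtain \eqref{intro1} by following this flow to infinity and back.

\begin{thm}\label{main1}
Let $B\in\mathbb S(2n)$, and let $a,c\in\R^n$ have positive entries in increasing order. The following are equivalent.
\begin{itemize}
\item[(i)] There is a matrix $A$ such that $A$ and $A+B$ are positive definite, $d(A)=a$ and $d(A+B)=c$.
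\item[(ii)] There are a Hermitian matrix $X$ and $H\in\cH_B$ such that $\lambda(X)=a$ and $\lambda(X+H)=c$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $A(s)$, $s\ge0$, solve \eqref{ode} with $A(0)=A$, and put $m=\max(a_n,c_n)$. By \eqref{theta} and the monotonicity of the harmonic mean, for $0<\theta\le1$,
\begin{equation}\label{boot}
A(s)+B\ge\theta A(s)\quad\Longrightarrow\quad A'(s)\ge\frac{\theta}{m+s}A(s).
\end{equation}
Choose $0<\delta\le1$ with $A+B\ge\delta A$. Since $A(s)$ is increasing, $A(s)+B\ge\delta A(s)$ for all $s\ge0$. Integrating \eqref{boot} gives $A(s)\ge(1+s/m)^\delta A$. So for large $s$ we may use \eqref{boot} with $\theta=1-O(s^{-\delta})$. This gives
$$\frac d{ds}\log\langle x,A(s)x\rangle\ge\frac1{m+s}-O(s^{-1-\delta}),$$
uniformly in $x\neq0$. Hence $A(s)\ge\kappa(m+s)I$ for some $\kappa>0$ and all $s\ge0$.

Let $D=\diag(a)$, and choose $M_s\in Sp(2n)$ with $M_s^TA(s)M_s=sI+D\oplus D$. Then $M_sM_s^T=\Theta(A(s))^{-1}\le\kappa^{-1}I$, so the matrices $M_s$ are bounded. Applying Lemma \ref{pert} to $M_s^T(A(s)+B)M_s$, we get
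$$c=\lambda\big(D+\cH(M_s^TBM_s)\big)+O(1/s).$$
If $M$ is a limit point of $M_s$ as $s\to\infty$, then (ii) holds with $X=D$ and $H=\cH(M^TBM)$.

(ii)$\Rightarrow$(i). By the invariance properties noted in Section 2, we may assume that $X=D=\diag(a)$ and $H=\cH(B)$. Put $P=(D\oplus D)-\frac12B_-$. We look for a solution of \eqref{ode} of the form $A(s)=sI+P+Y(s)$ with $Y(s)\to0$ as $s\to\infty$. By \eqref{exp} and the homogeneity of $\Theta$,
$$E(sI+P+Y)=I+\frac{Y_-}s+\frac{R(1/s,Y)}{s^2},$$
where $R$ is analytic on a neighbourhood of $\{0\}\times\{\|Y\|\le1\}$. So we need $Y'=Y_-/s+R/s^2$. Differentiation shows that this follows from
$$Y(s)=-\int_s^\infty\frac{R(1/r,Y(r))_+}{r^2}\,dr-s\int_s^\infty\frac{R(1/r,Y(r))_-}{r^3}\,dr .$$
Consider continuous maps $Y:[s_0,\infty)\to\mathbb S(2n)$ with $\sup\|Y\|\le1$. The right hand side is $O(1/s)$ uniformly in $Y$, and its Lipschitz constant for the supremum norm is $O(1/s_0)$. For large $s_0$ the contraction principle gives a solution, and $Y(s)=O(1/s)$.

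By Lemma \ref{pert}, $d(A(s))-s\to a$ and $d(A(s)+B)-s\to\lambda(D+H)=c$. By Proposition \ref{flow}, these two vectors are constant and the solution extends to $s=0$. The matrix $A(0)$ satisfies (i).
\end{proof}

In particular, the classical Lidskii theorem gives a majorisation
$$d(A+B)-d(A)\prec\lambda(H)\quad\text{for some }H\in\cH_B,$$
whatever the signature of $B$. For positive definite $B$ we recover the following form of the theorem of \cite{par}.

\begin{cor}\label{pos}
Let $B\in\mathbb P(2n)$, and let $a,c$ be positive increasing vectors. Then $(a,c)\in\Sigma(B)$ if and only if there are Hermitian matrices $X,Y,Z$ with eigenvalues $a$, $d(B)$, $c$ such that $Z\ge X+Y$.
\end{cor}

\begin{proof}
Lemma \ref{pert} gives $\lambda(H)\ge d(B)$ entrywise for $H\in\cH_B$. Conversely, if $B=D\oplus D$ and $M=V\oplus V^{-1}$ with $V$ positive diagonal, then $\cH(M^TBM)=\frac12D(V^2+V^{-2})$. Hence $\cH_B=\{H:\lambda(H)\ge d(B)\}$. This is the set of all $H$ such that $H\ge Y$ for some $Y$ with $\lambda(Y)=d(B)$. Now apply Theorem \ref{main1}.
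\end{proof}

Lidskii's theorem for $X+Y$ now gives \eqref{lid}. As in \cite{par}, the full list of inequalities in this case is that of Friedland \cite{fri} and Fulton \cite{fulm}.

\section{Hermitianisations of a symplectic orbit}

From now on $B\ne O$ and $JB$ is diagonalisable over $\C$. Put $\widehat B=\Gamma^*(\imath JB)\Gamma$. Symplectic congruence of $B$ corresponds to conjugation of $\widehat B$ by the group $G=\Gamma^*Sp(2n)\Gamma$. We write $g\cdot Y=gYg^{-1}$, and use the Frobenius inner product and norm. For an $n\times n$ matrix $R$ let $\wt R=R\oplus(-R^T)$. We identify $x\in\R^n$ with $\diag(x)$, and $g\in GL_n(\C)$ with $g\oplus(g^T)^{-1}$. By \eqref{gamma}, the Hermitian part of $\widehat B$ is $\wt{\cH(B)}$.

Williamson's classification \cite{will} says that $B$ is symplectically congruent to a direct sum of blocks of three kinds. The first are real multiples of $I_2$. The others are $2\times2$ blocks on which $JB$ has nonzero real eigenvalues, and $4\times4$ blocks on which its eigenvalues are neither real nor purely imaginary. Blocks of the last two kinds are determined by their eigenvalues. We may therefore assume that
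\begin{equation}\label{nf}
\widehat B=\wt b+\Lambda,\qquad\Lambda=\begin{bmatrix}O&S\\-S&O\end{bmatrix},
\end{equation}
with $b\in\R^n$ and $S$ as follows. There are numbers $\nu_1,\dots,\nu_n\ge0$ and an involution $j\mapsto j'$ of $\{j:\nu_j>0\}$ such that
$$\nu_{j'}=\nu_j,\qquad b_{j'}=-b_j,\qquad S_{jj'}=\nu_j,$$
and all other entries of $S$ vanish. Two fixed indices with the same $\nu_j$ can be replaced by an interchanged pair, so we assume that each value of $\nu_j$ has at most one fixed index. The matrices $\wt b$ and $\Lambda$ commute, and $\imath JB$ has the eigenvalues $\pm(b_j+\imath\nu_j)$. The case $\nu=0$ is that of $B=\diag(b)\oplus\diag(b)$.

Let $\fk$ and $\fp$ be the block diagonal and block off-diagonal parts of the centraliser of $\Lambda$ in $\mathfrak{sp}(2n,\C)=\{Y:Y^TJ+JY=O\}$. Both are closed under adjoints. Let $K_\C\subset GL_n(\C)$ be the connected group with Lie algebra $\fk$, and $K=K_\C\cap U(n)$. The group $K_\C$ has a general linear factor acting on the indices with $\nu_j=0$, and a special orthogonal factor for each positive value of $\nu_j$. The Lie algebra of a maximal torus of $K$ is $\imath\ft$, where
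$$\ft=\{x\in\R^n:x_{j'}=-x_j\text{ whenever }\nu_j>0\}.$$
The nonzero weights of $\ft$ on $\fk$ and on $\fp$ form the following two lists, from which forms vanishing on $\ft$ are to be omitted:
\begin{equation}\label{weights}
\begin{array}{c|c|c}
&\nu_i=\nu_j=0&\nu_i=\nu_j>0\\ \hline
\Delta_\fk&x_i-x_j\quad(i\ne j)&x_i+x_j\quad(i<j)\\
\Delta_\fp&\pm(x_i+x_j)\quad(i\le j)&x_i+x_j\quad(i\le j)
\end{array}
\end{equation}
Each list is stable under a change of sign.

For $y\in\ft$, let $\fp_{y\ge0}$ and $\fp_{y>0}$ be the sums of the eigenspaces of $\ad\wt y$ in $\fp$ with nonnegative and with positive eigenvalues. Let $Q_y\subset K_\C$ be the parabolic subgroup whose Lie algebra is the analogous space $\fk_{y\ge0}$. It preserves $\fp_{y\ge0}$ and $\fp_{y>0}$. Put $\fu=\fp_{b>0}$. There is an $\epsilon>0$ such that
\begin{equation}\label{coer}
\tr\big(\wt b\,[\phi,\phi^*]\big)=\tr\big([\wt b,\phi]\phi^*\big)\ge\epsilon\|\phi\|^2,\qquad
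\|[\wt b,\phi]\|^2\ge\epsilon\|\phi\|^2\qquad(\phi\in\fu).
\end{equation}
Finally, let $\fg$ be the Lie algebra of $G$, let $\fg_0$ be the centraliser of $\Lambda$ in $\fg$, and let $G_0$ be the corresponding connected group. Thus $\fg_0$ is the sum of the skew-Hermitian part of $\fk$ and the Hermitian part of $\fp$.

The next proof uses the deformation invariance of Duistermaat--Heckman measures; compare \cite{ggk}.

\begin{lem}\label{dh}
The Hermitian parts of the matrices in $G_0\cdot\wt b$ are exactly the matrices $k\cdot(\wt b+[\phi,\phi^*])$ with $k\in K$ and $\phi\in\fu$.
\end{lem}

\begin{proof}
Let $K_b$ be the stabiliser of $\wt b$ in $K$. The connected manifold $\cY=K\times_{K_b}\fu$ has even dimension $2m$. For Hermitian $\xi\in\fk$, let $\xi_\cY$ be the vector field generated by $\imath\xi$. Our convention for a moment map $\mu$ of a form $\omega$ is $d\tr(\xi\mu)=-\iota(\xi_\cY)\omega$. We put two symplectic structures on $\cY$.

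The map $\phi\mapsto\phi+\phi^*$ identifies $\fu$ with the Hermitian elements of $\fg_0$ orthogonal to the centraliser of $\wt b$. Mostow's fibration theorem \cite{mos} therefore says that
$$[k,\phi]\mapsto ke^{\phi+\phi^*}\cdot\wt b$$
is a diffeomorphism of $\cY$ onto $G_0\cdot\wt b$. The Kirillov--Kostant--Souriau form, with the appropriate sign, gives a symplectic form $\omega_0$ on $\cY$. Its moment map is the Hermitian part,
$$\mu_0[k,\phi]=k\cdot\big(\cosh(\ad(\phi+\phi^*))\,\wt b\big).$$

Also, $\cY=K_\C\times_{Q_b}\fu$ is a complex submanifold of $K_\C/Q_b\times\fp$. The first factor has its usual K\"ahler form, with moment map $kQ_b\mapsto k\cdot\wt b$. The second has a flat K\"ahler form, with moment map $[\phi,\phi^*]$. By restriction we get a K\"ahler form $\omega_1$ on $\cY$, with moment map
$$\mu_1[k,\phi]=k\cdot(\wt b+[\phi,\phi^*]).$$

We must show that $\mu_0$ and $\mu_1$ have the same image. This is clear if $m=0$, so let $m\ge1$. Put $\omega_t=(1-t)\omega_0+t\omega_1$ and $\mu_t=(1-t)\mu_0+t\mu_1$. The operator $\ad(\phi+\phi^*)$ is self-adjoint, so
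$$\tr\big(\wt b\,\cosh(\ad(\phi+\phi^*))\wt b\big)\ge\tfrac12\|[\phi+\phi^*,\wt b]\|^2=\|[\wt b,\phi]\|^2.$$
By \eqref{coer}, $\tr\big((k\cdot\wt b)\,\mu_t[k,\phi]\big)\ge\epsilon\|\phi\|^2$. Hence the maps $\mu_t$ are proper, uniformly in $t\in[0,1]$.

The zero section of $\cY$ is one $K$-orbit, and $\mu_0=\mu_1$ on it. So $\omega_0$ and $\omega_1$ have the same pullback to it. The Poincar\'e lemma along the fibres gives a $K$-invariant one-form $\theta$, vanishing on the zero section, with $\omega_1-\omega_0=d\theta$. Then $\tr\xi(\mu_1-\mu_0)=\theta(\xi_\cY)$, since the two sides have the same differential and vanish on the zero section. Contracting the identity $\theta\wedge\omega_t^m=0$ with $\xi_\cY$ gives
$$\theta(\xi_\cY)\,\omega_t^m=m\,d\tr(\xi\mu_t)\wedge\theta\wedge\omega_t^{m-1}.$$
So for every smooth compactly supported function $f$,
$$\frac d{dt}\big(f(\mu_t)\,\omega_t^m\big)=m\,d\big(f(\mu_t)\,\theta\wedge\omega_t^{m-1}\big).$$
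By properness and Stokes' theorem, $\int_\cY f(\mu_0)\omega_0^m=\int_\cY f(\mu_1)\omega_1^m$. The forms $\omega_0^m$ and $\omega_1^m$ vanish nowhere, and $\cY$ is connected. Hence a function $f\ge0$ vanishes on $\mu_0(\cY)$ if and only if it vanishes on $\mu_1(\cY)$. Both images are closed, and so they coincide.
\end{proof}

\begin{prop}\label{model}
The set $\cH_B$ consists of the unitary conjugates of the Hermitian matrices $H$ such that
\begin{equation}\label{modeq}
\wt H-\wt b-[\phi,\phi^*]\perp\fk\quad\text{for some }\phi\in\fu.
\end{equation}
It is a closed set.
\end{prop}

\begin{proof}
The matrix $\imath\Lambda\in\fg$ is Hermitian. The signs of the eigenvalues of $\ad(\imath\Lambda)$ give an orthogonal decomposition $\fg=\fn^*\oplus\fg_0\oplus\fn$, where $\fn^*$ consists of the adjoints of the elements of $\fn$. The Iwasawa decomposition gives $G=U(n)\exp(\fn)G_0$.

Let $Y\in G_0\cdot\imath\wt b$. Then $\ad Y$ has purely imaginary spectrum and commutes with $\ad(\imath\Lambda)$. So $\ad(Y+\imath\Lambda)$ is invertible on each eigenspace of $\ad(\imath\Lambda)$ in $\fn$. Solving for one component at a time, in increasing order of the eigenvalues, we get $\exp(\fn)\cdot(Y+\imath\Lambda)=Y+\imath\Lambda+\fn$. Hence
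$$G\cdot\widehat B=U(n)\cdot\big(G_0\cdot\wt b+\Lambda+\imath\fn\big).$$
The Hermitian part of $\Lambda$ is zero. The Hermitian parts of the elements of $\imath\fn$ are precisely the Hermitian matrices $\wt R$ orthogonal to $\fk$. Lemma \ref{dh} now gives the first assertion. By \eqref{coer}, condition \eqref{modeq} implies $\epsilon\|\phi\|^2\le\tr(\wt b\wt H)$. So $\phi$ is bounded when $H$ is, and $\cH_B$ is closed.
\end{proof}

\section{A Horn type theorem and its consequences}

We keep the notation of Section 4. By a \emph{triple} we mean $(\alpha,\beta,\gamma)$, where $\beta$ is a nonzero vector in $\ft\cap\{0,1,-1\}^n$ and $\alpha,\gamma\in\R^n$ are rearrangements of $\beta$. Let $\gamma^\vee=(\gamma_n,\dots,\gamma_1)$. We attach an integer to each triple.

Let $w_\alpha$ be the permutation that lists the positions of the entries $1$ of $\alpha$, then those of the entries $0$, and then those of the entries $-1$, each group in increasing order. With $\mathfrak S_w$ denoting the Schubert polynomial \cite[Chapter 10]{fuly}, define a polynomial on $\ft$ by
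$$s_\alpha(x)=\mathfrak S_{w_\alpha}(x_{w_\beta(1)},\dots,x_{w_\beta(n)}).$$
Let $W$ be the Weyl group of $K$, generated by the reflections of $\ft$ in the kernels of the forms in $\Delta_\fk$. For $t\ge0$ let $W_t$ be the stabiliser of $b+t\beta$ in $W$, and let $W_*$ be the subgroup fixing both $b$ and $\beta$. Let $k_t$ and $p_t$ be the products of those $\rho$ in $\Delta_\fk$ and in $\Delta_\fp$, respectively, that satisfy
$$\rho(b+t\beta)=0<\rho(\beta),$$
except that we put $p_0=1$. For a $W_*$-invariant polynomial $f$ on $\ft$ set
$$D_tf=\sum_{w\in W_t/W_*}w\Big(\frac{p_t\,f}{k_t}\Big).$$
This is a $W_t$-invariant polynomial. Let $t_0=0$, and let $t_1<\dots<t_l$ be the positive numbers $t$ for which one of the two products is nonempty. Define
\begin{equation}\label{N}
N_B(\alpha,\beta,\gamma)=\big(D_{t_0}D_{t_1}\cdots D_{t_l}(s_\alpha s_{\gamma^\vee})\big)(0).
\end{equation}
Thus one follows the ray $b+t\beta$. A single wall from $\Delta_\fk$ contributes a divided difference, and a single wall from $\Delta_\fp$ contributes multiplication by a linear form.

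\begin{thm}\label{main2}
Let $B\in\mathbb S(2n)$ be nonzero, with $JB$ diagonalisable, and let $b$ be as in \eqref{nf}. For vectors $a,c$ with positive entries in increasing order, the following are equivalent.
\begin{itemize}
\item[(i)] There is a matrix $A$ such that $A$ and $A+B$ are positive definite, $d(A)=a$ and $d(A+B)=c$.
\item[(ii)] For all triples with $N_B(\alpha,\beta,\gamma)\ne0$,
\begin{equation}\label{horn}
\langle\alpha,a\rangle+\langle\beta,b\rangle\le\langle\gamma,c\rangle.
\end{equation}
\item[(iii)] The inequality \eqref{horn} holds for all triples with $N_B(\alpha,\beta,\gamma)=1$.
\end{itemize}
\end{thm}

In view of Theorem \ref{main1}, it suffices to describe the set
$$\Sigma'=\{(\lambda(X),\lambda(Z)):X,Z\text{ Hermitian},\ Z-X\in\cH_B\},$$
which is closed by Proposition \ref{model}. We first express membership in $\Sigma'$ as a stability condition, and then interpret \eqref{N} as an intersection number.

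For a traceless Hermitian matrix $R$ on $\C^{2n}$, let $F^t(R)$ be the sum of its eigenspaces with eigenvalues at least $t$. For a subspace $L\subset\C^{2n}$ and any large $\tau$, put
$$\deg_RL=\int_{-\tau}^\tau\dim\big(L\cap F^t(R)\big)\,dt-\tau\dim L.$$
Let $P_L$ be the orthogonal projection onto $L$, and let $L^J$ be the annihilator of $L$ for the bilinear form $x^TJy$. We call $L$ \emph{isotropic} if $L\subset L^J$. We need four properties of the degree.
\begin{itemize}
\item[(a)] We have $\deg_RL\le\tr P_LR$, with equality if $L$ is $R$-invariant. Indeed, $R=\int_{-\tau}^\tau P_{F^t(R)}\,dt-\tau I$ and $\dim(L\cap F)\le\tr P_LP_F$.
\item[(b)] The function $\deg_R$ takes finitely many values and is upper semicontinuous on each Grassmannian. It satisfies
$$\deg_R(L\cap L')+\deg_R(L+L')\ge\deg_RL+\deg_RL'.$$
These properties are inherited from $L\mapsto\dim(L\cap F)$.
\item[(c)] If $R=\wt X$, then $\deg_RL^J=\deg_RL$. Indeed, $F^t(R)^J=F^{-t}(R)$ for almost all $t$, and one integrates the identity
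$$\dim(L^J\cap F^t)=\dim F^t-\dim L+\dim(L\cap F^{-t}).$$
\item[(d)] The integral $\int_{-\tau}^\tau\deg_RF^s(R')\,ds$ is symmetric in $R$ and $R'$, because it equals $\iint\dim(F^s(R')\cap F^t(R))\,ds\,dt-2n\tau^2$.
\end{itemize}

Fix increasing real vectors $a,c$. A \emph{configuration} is $p=(X,Z,\phi)$, where $X,Z$ are Hermitian, $\lambda(X)=a$, $\lambda(Z)=c$ and $\phi\in\fu$. Put
$$R_1=\wt X,\quad R_2=\wt b,\quad R_3=-\wt Z,\qquad \deg_p=\deg_{R_1}+\deg_{R_2}+\deg_{R_3}.$$
A subspace $L$ is \emph{admissible} if it is invariant under $\eta$, $\Lambda$ and $\phi$. In that case $P_L$ commutes with the normal matrices $\eta,\Lambda\in\mathfrak{sp}(2n,\C)$, and so
$$\xi_L=P_L-JP_L^TJ^{-1}$$
is a Hermitian element of $\fk$. If $L$ is also isotropic, the two projections in this formula have orthogonal ranges. Then the eigenvalues of $\xi_L$ lie in $\{0,1,-1\}$, and $L$ is the eigenspace for $1$.

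The following is a criterion of Kempf--Ness type \cite{kn}.

\begin{lem}\label{stab}
\emph{(i)} If $(a,c)\in\Sigma'$, then some configuration $p$ has $\deg_pL\le0$ for all admissible $L$.

\emph{(ii)} If some configuration $p$ has $\deg_pL<0$ for all nonzero admissible isotropic $L$, then $(a,c)\in\Sigma'$.
\end{lem}

\begin{proof}
By Proposition \ref{model}, $(a,c)\in\Sigma'$ if and only if, for some configuration,
$$\mu(p)=R_1+R_2+R_3+[\phi,\phi^*]$$
is orthogonal to $\fk$.

(i) Take such a $p$, and let $L$ be admissible. Then $2\tr P_L\mu(p)=\tr\xi_L\mu(p)=0$. Since $\phi P_L=P_L\phi P_L$, we have $\tr P_L[\phi,\phi^*]=\|P_L\phi\|^2-\|\phi P_L\|^2\ge0$. Now use (a).

(ii) For a subspace $F$ with orthonormal basis $v_1,\dots,v_r$, put $|g|_F=\|gv_1\wedge\dots\wedge gv_r\|$. Define a left $K$-invariant function on $K_\C$ by
$$\Psi(g)=\tfrac12\|g\cdot\phi\|^2+\sum_{i=1}^3\int_{-\tau}^\tau\log|g|_{F^t(R_i)}\,dt.$$
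Let $\xi\in\fk$ be Hermitian with $\|\xi\|=1$. The function $\psi(r)=\Psi(e^{-r\xi})$ is convex, since it is a positive combination of exponentials and of logarithms of positive sums of exponentials. A basis of $F$ adapted to the subspaces $F\cap F^s(\xi)$ shows that
$$r^{-1}\log|e^{-r\xi}|_F\to-\deg_\xi F\qquad(r\to\infty).$$
If $\phi$ has a component in a negative eigenspace of $\ad\xi$, then $\psi$ grows exponentially. Otherwise every $F^s(\xi)$ is admissible, and it is isotropic for $s>0$. Then (d), (c) and the hypothesis give
$$\lim_{r\to\infty}\frac{\psi(r)}r=-\int_{-\tau}^\tau\deg_pF^s(\xi)\,ds=-2\int_0^\tau\deg_pF^s(\xi)\,ds>0.$$
In both cases $\psi(r)>\psi(0)$ for some $r>0$. This persists for nearby $\xi$ and, by convexity, for larger $r$. By compactness of the unit sphere and the polar decomposition, $\Psi$ attains its minimum at some $g$. As $K_\C=KQ_b$, we may take $g\in Q_b$.

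Let $R_i'$ be the Hermitian matrix with $F^t(R_i')=gF^t(R_i)$ for all $t$. Then $R_2'=\wt b$. By the $QR$ decomposition, $R_1'=\wt{X'}$ and $R_3'=-\wt{Z'}$, with $X',Z'$ unitarily conjugate to $X,Z$. So $p'=(X',Z',g\cdot\phi)$ is a configuration. The derivative of $\log|e^{r\xi}g|_F$ at $r=0$ is $\tr\xi P_{gF}$. Hence that of $\Psi(e^{r\xi}g)$ is $\tr\xi\mu(p')$, and $\mu(p')\perp\fk$.
\end{proof}

Now fix a triple. Let $L_\alpha$ be the eigenspace of $\wt\alpha$ for the eigenvalue $1$, and let $\cX=GL_n(\C)L_\beta$. With $\C^n$ the first summand of $\C^{2n}$, the map $L\mapsto(L\cap\C^n\subset L^J\cap\C^n)$ identifies $\cX$ with a partial flag variety. Let $\cT\subset GL_n(\C)$ be the lower triangular group. Given a configuration, choose unitary matrices $u_1,u_2$ with
$$X=u_1\diag(a)u_1^*,\qquad -Z=u_2\diag(-c_n,\dots,-c_1)u_2^*.$$
Consider the three orbits
\begin{equation}\label{cells}
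C_1=u_1\cT L_\alpha,\qquad C_2=Q_bL_\beta,\qquad C_3=u_2\cT L_{\gamma^\vee}.
\end{equation}
The groups $u_1\cT u_1^{-1}$, $Q_b$ and $u_2\cT u_2^{-1}$ preserve the filtrations of $R_1$, $R_2$ and $R_3$, respectively. So $\deg_{R_i}$ is constant on $C_i$. By (a), the three values are $\langle\alpha,a\rangle$, $\langle\beta,b\rangle$ and $-\langle\gamma,c\rangle$. The sets $C_1$ and $C_3$ are Schubert cells of $\cX$.

We next resolve $\overline{C_2}$ by a variety of Bott--Samelson type, on which invariance under $\phi$ can be imposed in stages. Choose $t_j'\in(t_j,t_{j+1})$ for $0\le j\le l$, where $t_{l+1}=\infty$. Put
$$Q_j=Q_{b+t_j\beta},\quad Q_j'=Q_{b+t_j'\beta},\quad
\fu_j=\fp_{b+t_j\beta\ge0},\quad\fu_j'=\fp_{b+t_j'\beta\ge0}.$$
The sign of each weight at $b+t\beta$ is constant on $(t_j,t_{j+1})$. Hence
$$Q_j'\subset Q_j\cap Q_{j+1},\qquad\fu_j'\subset\fu_j\cap\fu_{j+1},\qquad\fu\subset\fu_0',$$
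where $Q_{l+1}=Q_\beta$ and $\fu_{l+1}=\fp_{\beta\ge0}$. Define
$$\cZ=Q_0\times_{Q_0'}Q_1\times_{Q_1'}\cdots\times_{Q_{l-1}'}Q_l/Q_l',\qquad
\pi[q_0,\dots,q_l]=q_0\cdots q_lL_\beta\in\cX.$$
This is a tower of bundles with fibres $Q_j/Q_j'$. It is smooth, irreducible and projective, and its dimension is the number of $\rho\in\Delta_\fk$ with $\rho(b)\ge0>\rho(\beta)$.

The stabiliser of $[1,\dots,1]$ in $Q_b=Q_0$ is $\bigcap_jQ_j'=Q_b\cap Q_\beta$. Comparing dimensions, we see that its orbit $\cZ^\circ$ is open and dense, and $\pi$ maps $\cZ^\circ$ isomorphically onto $C_2$. The image of a section of $\pi^{-1}(C_2)\to C_2$ is closed, so $\cZ^\circ$ is both closed and dense in $\pi^{-1}(C_2)$. Thus
\begin{equation}\label{open}
\pi^{-1}(C_2)=\cZ^\circ,\qquad\pi(\cZ)=\overline{C_2}.
\end{equation}

For $1\le j\le l$, let $\mathcal E_j$ be the vector bundle on $\cZ$ associated with the $Q_j'$-module $\fu_j/\fu_j'$. Put $\phi_j=(q_0\cdots q_j)^{-1}\cdot\phi$. We always have $\phi_0\in\fu\subset\fu_0'$. If $\phi_{j-1}\in\fu_{j-1}'$, then $\phi_j\in\fu_j$. So, starting with $\cZ_0=\cZ$, we may define $\cZ_j\subset\cZ_{j-1}$ to be the zero scheme of the section $\phi_j\bmod\fu_j'$ of $\mathcal E_j|_{\cZ_{j-1}}$. Set
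$$\cZ(p)=\cZ_l\cap\pi^{-1}(\overline{C_1})\cap\pi^{-1}(\overline{C_3}).$$
The expected dimension of this scheme is
$$e=\dim\cZ-\operatorname{codim}C_1-\operatorname{codim}C_3-\sum_j\operatorname{rank}\mathcal E_j.$$
At a point $[q,1,\dots,1]$ of $\cZ^\circ$, the $l$ sections together are just the components of $q^{-1}\cdot\phi$ in $\fu/(\fu\cap\fp_{\beta\ge0})$. They vanish exactly when $qL_\beta$ is $\phi$-invariant, because an element of $\mathfrak{sp}(2n,\C)$ preserving $L_\beta$ also preserves $L_\beta^J$.

\begin{lem}\label{count}
\emph{(i)} For $z\in\cZ(p)$ the subspace $\pi(z)$ is admissible, and
$$\deg_p\pi(z)\ge\langle\alpha,a\rangle+\langle\beta,b\rangle-\langle\gamma,c\rangle.$$

\emph{(ii)} If $N_B(\alpha,\beta,\gamma)\ne0$, then $\cZ(p)$ is nonempty for every $p$.

\emph{(iii)} If $e=0$ and, for some $p$, the scheme $\cZ(p)$ is one reduced point lying over $C_1\cap C_3$, then $N_B(\alpha,\beta,\gamma)=1$.
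\end{lem}

\begin{proof}
The subspace $L_\beta$ is invariant under $\eta$ and $\Lambda$, and $K_\C$ commutes with both. On $\cZ_l$ the matrix $\phi_l$ lies in $\fp_{\beta\ge0}$, so it preserves $L_\beta$. Hence $\pi(z)$ is admissible. The inequality follows from \eqref{open} and semicontinuity. This proves (i).

We claim that
\begin{equation}\label{int}
N_B(\alpha,\beta,\gamma)=\int_\cZ\pi^*\big([\overline{C_1}]\,[\overline{C_3}]\big)\prod_{j=1}^lc_{\rm top}(\mathcal E_j).
\end{equation}
Represent characteristic classes by polynomials on $\ft$, a weight $\rho$ of a module corresponding to the Chern root $-\rho$. Schubert polynomials, evaluated at the Chern roots of the duals of the successive tautological quotients, represent the Schubert classes \cite[Chapter 10]{fuly}. So $\pi^*[\overline{C_1}]=s_\alpha$ and $\pi^*[\overline{C_3}]=s_{\gamma^\vee}$. The weights of $\fu_j/\fu_j'$, and those of the tangent space of $Q_j/Q_j'$, are the $\rho$ in the respective lists \eqref{weights} with $\rho(b+t_j\beta)=0>\rho(\beta)$. Their top Chern classes are therefore $p_{t_j}$ and $k_{t_j}$. The push-forward formula for flag bundles \cite{bri} says that integration along $Q_j/Q_j'$ is the map
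$$f\mapsto\sum_{w\in W_{t_j}/W_*}w(f/k_{t_j}).$$
Applying it for $j=l,\dots,0$ gives \eqref{int}. Both sides are zero unless $e=0$.

Apply to $[\cZ]$ the localised top Chern classes of the $l$ sections in turn, and then take the refined intersection with $\overline{C_1}$ and $\overline{C_3}$ in the smooth variety $\cX$ \cite[\S\S14.1, 8.1]{fuli}. For $e=0$ this exhibits \eqref{int} as the degree of a zero-cycle supported on $\cZ(p)$, which proves (ii). In case (iii), the $\dim\cZ$ local equations of $\cZ(p)$ generate the maximal ideal of the point. All the intersections are then transversal there, and the degree is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We prove, for all increasing real vectors $a,c$, that (ii) and (iii) are equivalent to $(a,c)\in\Sigma'$. The theorem then follows from Theorem \ref{main1}.

If $(a,c)\in\Sigma'$, then Lemma \ref{stab}(i) and Lemma \ref{count}(i),(ii) give (ii). Clearly (ii) implies (iii). Let $\Pi$ be the polyhedron of pairs of increasing vectors satisfying (iii). We have $\Sigma'\subset\Pi$, and must prove the reverse inclusion.

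First, $\Pi$ has nonempty interior. The matrices $M^TBM$ affinely span $\mathbb S(2n)$, since $B\ne O$ and the symplectic Lie algebra is simple. So the diagonals of the elements of $\cH_B$ affinely span $\R^n$. By Schur's theorem, each such diagonal is a convex combination of vectors $h$ with $\diag(h)\in\cH_B$. Hence there are $n+1$ affinely independent vectors $h$ of this kind. For each of them, $(a,a+h)\in\Sigma'$ whenever the gaps of $a$ are large. The convex hull of these pairs has nonempty interior.

Call $(a,c)$ \emph{generic} if each of $a,c$ has distinct entries and equality holds in \eqref{horn} for no triple. Generic pairs are dense in $\Pi$, and $\Sigma'$ is closed. So it suffices to show that a generic pair $(a,c)\notin\Sigma'$ violates (iii). For such a pair, the map $p\mapsto(u_1\cT,u_2\cT,\phi)$ identifies the configurations with the points of the smooth irreducible variety
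$$\cP=GL_n(\C)/\cT\times GL_n(\C)/\cT\times\fu .$$

Let $p\in\cP$, and let $L\ne0$ be admissible and isotropic. The matrix $\xi_L$ is $K$-conjugate to some $\wt\beta$ with $\beta\in\ft$. By the Bruhat decompositions of $K_\C$ and $GL_n(\C)$, we have $L\in C_1\cap C_2\cap C_3$ for some triple, which we call a \emph{type} of $L$. Then
\begin{equation}\label{type}
\deg_pL=\langle\alpha,a\rangle+\langle\beta,b\rangle-\langle\gamma,c\rangle\ne0 .
\end{equation}
So by Lemma \ref{stab}(ii), the maximum of $\deg_p$ over admissible subspaces is positive. By (b) and (c), the set of maximisers is closed under intersections and under $L\mapsto L^J$. It therefore has a least element $L(p)$, which is nonzero and isotropic. Moreover,
\begin{equation}\label{uniq}
L\text{ admissible},\ \ \dim L=\dim L(p),\ \ \deg_pL\ge\deg_pL(p)\quad\Longrightarrow\quad L=L(p).
\end{equation}
There are finitely many triples. Hence one of them, say $(\alpha,\beta,\gamma)$, is a type of $L(p)$ for all $p$ in a Zariski dense set $\cP'\subset\cP$. By \eqref{type} it violates \eqref{horn}. It remains to show that $N_B(\alpha,\beta,\gamma)=1$.

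For $p\in\cP'$, Lemma \ref{count}(i), \eqref{uniq} and \eqref{open} show that $\cZ(p)$ has exactly one point, namely the point of $\cZ^\circ$ above $L(p)$. Consider
$$\mathcal I=\{(p,L)\in\cP\times C_2:\ L\in C_1\cap C_3,\ \phi L\subset L\},$$
where $C_1$ and $C_3$ depend on $p$ as in \eqref{cells}. We give it the scheme structure defined by the equations of $\cZ(p)$ on $\cZ^\circ\cong C_2$. It is a $Q_b$-homogeneous bundle over $C_2$. Its fibre over $L_\beta$ is the product of the vector space $\fu\cap\fp_{\beta\ge0}$ with two orbits, in $GL_n(\C)/\cT$, of the stabiliser of $L_\beta$ in $GL_n(\C)$. These orbits have the same codimensions as $C_1$ and $C_3$. Thus $\mathcal I$ is smooth and irreducible, of dimension $\dim\cP+e$.

The fibre of $\mathcal I\to\cP$ over each point of $\cP'$ is a single point. So this map is dominant and $e=0$. By generic smoothness, it is \'etale over a nonempty Zariski open subset of $\cP$, and this subset contains some $p\in\cP'$. For this $p$ the single point of $\cZ(p)$ is reduced. Lemma \ref{count}(iii) gives $N_B(\alpha,\beta,\gamma)=1$.
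\end{proof}

The proof did not use the positivity of $a$ and $c$ in describing $\Sigma'$. Taking $a=0$, we obtain inequalities for the set $\{\lambda(H):H\in\cH_B\}$, the Kirwan polyhedron of an arbitrary semisimple orbit of $Sp(2n)$.

One family of the inequalities \eqref{horn} needs no computation.

\begin{cor}\label{fan}
Let $A,A+B\in\mathbb P(2n)$, with $B$ and $b$ as in Theorem \ref{main2}, and let $r>0$. Suppose that $k$ entries of $b$ are at least $r$, and $m$ entries are at most $-r$. Then
$$\sum_{|b_j|\ge r}|b_j|\le\sum_{j=1}^k\big(d_{n+1-j}(A+B)-d_j(A)\big)+\sum_{j=1}^m\big(d_{n+1-j}(A)-d_j(A+B)\big).$$
\end{cor}

\begin{proof}
We may assume $k+m>0$. Let $\beta_j$ be the sign of $b_j$ if $|b_j|\ge r$, and $0$ otherwise. This is an odd nondecreasing function of $b_j$. Hence $\beta\in\ft$, and $\rho(\beta)>0$ implies $\rho(b)>0$ for each $\rho$ in \eqref{weights}. So every $D_t$ is the identity. Take $\alpha=\gamma^\vee$ to be the decreasing rearrangement of $\beta$. Then $s_\alpha=s_{\gamma^\vee}=1$ and $N_B(\alpha,\beta,\gamma)=1$.
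\end{proof}

We can now verify Example \ref{ex}. In its first case $\nu=0$, and $b$ lies in the chamber bounded by the walls $x_1=0$ and $x_1+x_2=0$. Both walls come from $\Delta_\fp$. If the ray $b+t\beta$ leaves this chamber, then $D_{t_0}$ is the identity and $D_{t_1}$ is multiplication by a linear form, so $N_B=0$. Otherwise $\beta=(0,1)$ or $\beta=(-1,1)$, every $D_t$ is the identity, and $N_B\ne0$ exactly when $\alpha$ and $\gamma^\vee$ are decreasing. This gives the two stated inequalities. In the second case $\ft=\{(-x,x)\}$, $b=(-p,p)$ and $\Delta_\fk$ is empty. The same reasoning leaves only $\beta=(-1,1)$.

At the other extreme, if $JB$ has $2n$ distinct real eigenvalues, then $\ft=0$ and there are no triples. In that case $d(A)$ and $d(A+B)$ can be prescribed arbitrarily.

\begin{rem}\label{last}
When $JB$ is not diagonalisable, $\Sigma(B)$ need not be describable by non-strict inequalities. For $n=1$ and $B=\diag(1,0)$ we have $\cH_B=(0,\infty)$, and so $\Sigma(B)=\{(a,c):0<a<c\}$. Theorem \ref{main1} holds for all such $B$, but we have not determined $\cH_B$ explicitly for them in general. We also do not claim that the list in Theorem \ref{main2}(iii) is irredundant.
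\end{rem}

\end{document}
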